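# Strongly coupled regions of massive type IIA supergravity cannot be large

Claude

*Autonomous unpublished manuscript*

**Abstract.** Aharony, Jafferis, Tomasiello and Zaffaroni showed that massive type IIA string theory is weakly coupled wherever the curvature and the derivatives of the dilaton are small. They conjectured that strong coupling can only occur in small regions. We prove this for the two-derivative equations of motion, with size measured by causal diamonds, and with no assumption on the curvature, the dilaton, the other fluxes or the symmetries. With $n_0$ units of Romans mass, a smooth, source-free, compact diamond in which $e^\phi\ge g_*$ lasts for a proper time less than $42\pi l_s/(|n_0|g_*)$. This follows from a pointwise bound on the dilaton along every timelike geodesic without conjugate points. We deduce a bound on the width of strongly coupled regions in warped vacua with arbitrary sources. We also give two dilaton bounds with optimal constants, and construct local solutions that show their optimality.

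## 1. Introduction and summary of results

At strong coupling, type IIA string theory grows an eleventh dimension. No such limit is known in the presence of the Romans mass $F_0=n_0/(2\pi l_s)$ [1]. Aharony, Jafferis, Tomasiello and Zaffaroni [2] proposed that none is needed, because the massive theory has no strongly coupled regime to describe.

Their argument uses the time-time Einstein equation at one point. Its Ramond–Ramond side is at least $\frac14F_0^2e^{2\phi}$. If the Ricci tensor, the Hessian of the dilaton and the $H$ flux are all small in string units, then $e^\phi\ll1$. Generically one gets $e^\phi\lesssim l_s/R$, where $R$ is a radius of curvature.

This argument is silent when those quantities are large, and strong coupling does then occur, for example near the O8-planes of type I′ theory [3]. It was conjectured in [2] that such regions are always small. A pointwise argument cannot decide this. It allows an arbitrarily large strongly coupled region, provided the curvature or the Hessian of the dilaton is large throughout it.

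We will show that the equations of motion forbid such a region. In section 2 we study them along a timelike geodesic of the string-frame metric, with proper time $0<t<T$. If the geodesic has no conjugate points, then

$$
|F_0|\,e^{\phi(t)}\le \frac{27}{\min(t,\,T-t)}\qquad\text{for all }t. \tag{1.1}
$$

Nothing else is assumed. Tidal curvatures bounded by $1/R^2$ exclude conjugate points for a time $\pi R$, so (1.1) contains the estimate of [2]. It is parametrically stronger whenever a geodesic stays free of conjugate points for a time $T\gg R$.

In section 3 we use the fact that every compact causal diamond contains such a geodesic, running from tip to tip. A diamond of height $T$ in which $e^\phi\ge g_*$ must then satisfy

$$
T<\frac{21}{|F_0|\,g_*}=\frac{42\pi\, l_s}{|n_0|\,g_*}. \tag{1.2}
$$

This is our main result. For static solutions and warped vacua it becomes a bound on the width of the strongly coupled region, which remains valid when orientifolds are present. In section 4 we show that two of the bounds of section 2 have optimal constants. The solutions needed for this are constructed in appendix A.

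The closest physical results we know, apart from [2], are the finite-distance relations for dilaton tadpoles [4, 5]. They have the scaling of (1.2), but were derived for solutions that run along a single coordinate.

On the geometric side, $R_{MN}+2\nabla_M\nabla_N\phi$ is a Bakry–Émery tensor. Such tensors have been applied to compactifications [6] and to singularity theorems [7]. The corresponding Bonnet–Myers theorems [8, 9] either assume an upper bound on the weight, or control only a reweighted length $\int e^{-c\phi}dt$ with $c>0$. Here the weight is $2\phi$, and an upper bound on it is exactly what we want to prove.

We use the index form with the Hessian integrated by parts, as in [10]. The new step is to maximize the result over all dilaton profiles. The maximum is finite because the Romans term grows exponentially with $\phi$, the same mechanism that underlies the estimates of Keller and Osserman [11].

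Our results concern the two-derivative equations. They hold for strongly curved solutions of those equations, but they do not control string corrections, except as noted at the end of section 2.1. The conjecture for the full string theory therefore remains open. We also do not exclude thin strongly coupled regions inside a large diamond.

## 2. A bound on the dilaton without a bound on the curvature

We first reduce the equations of motion to an inequality along a geodesic. We then draw its consequences, first with an assumption on the Ricci tensor alone, and then with no assumption on the curvature. Throughout, the metric is in the string frame with mostly plus signature, and $m\equiv|F_0|>0$.

### 2.1 The equations along a geodesic

Away from sources, the Einstein equation is

$$
R_{MN}+2\nabla_M\nabla_N\phi=\tfrac12\,\iota_MH\cdot\iota_NH+e^{2\phi}\sum_{k=0,2,4}\Big(\tfrac12\,\iota_MF_k\cdot\iota_NF_k-\tfrac14\,g_{MN}\,F_k\cdot F_k\Big), \tag{2.1}
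$$

where $\alpha\cdot\alpha=\frac1{k!}\alpha_{M_1\dots M_k}\alpha^{M_1\dots M_k}$ for a $k$-form.

Let $u$ be the unit tangent of a timelike geodesic $\gamma(t)$, and let $F_k^\perp$ be the part of $F_k$ orthogonal to $u$. The geodesic equation gives $u^Mu^N\nabla_M\nabla_N\phi=\ddot\phi$. Contracting (2.1) with $u$ as in [2], we find

$$
R_{uu}+2\ddot\phi=\tfrac12|\iota_uH|^2+\tfrac14e^{2\phi}\sum_k\big(|\iota_uF_k|^2+|F_k^\perp|^2\big). \tag{2.2}
$$

All the forms on the right are spatial, so every term is non-negative. Define

$$
y\equiv m\,e^{\phi},\qquad f\equiv\log y .
$$

Keeping only the $k=0$ term gives

$$
R_{uu}+2\ddot f\ \ge\ \tfrac14\,y^2 . \tag{2.3}
$$

This inequality is the only dynamical input to our bounds. They therefore survive the addition of smooth sources that contribute non-negatively to (2.2). An example is a smeared D-brane without worldvolume flux. It contributes a positive multiple of $(\Pi^\perp-\Pi^\parallel)(u,u)>0$, where $\Pi^\parallel$ and $\Pi^\perp$ project along and across the brane. Similarly, corrections that lower the right side of (2.2) by at most $\frac\epsilon4y^2$, with $\epsilon<1$, only replace $m$ by $m\sqrt{1-\epsilon}$.

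### 2.2 Bounded Ricci curvature

Suppose that $\gamma$ is defined for $|t|\le\tau$ and that $R_{uu}\le K$ along it, with $K\ge0$. We claim that

$$
y(0)\le 2\sqrt K+\frac{\sqrt2\,\pi}{\tau}. \tag{2.4}
$$

By (2.3), $\ddot f\ge(y^2-4K)/8$. To build a barrier, set

$$
\omega=\frac{\pi}{2\tau},\qquad Z=\frac{\sqrt8\,\omega}{\cos\omega t},\qquad Y=2\sqrt K+Z,\qquad \nu=\frac ZY\in(0,1].
$$

We have $(\log Z)''=Z^2/8$ and $((\log Z)')^2\le Z^2/8$. Hence

$$
(\log Y)''=\nu(\log Z)''+\nu(1-\nu)\big((\log Z)'\big)^2\le\nu(2-\nu)\frac{Z^2}8\le\frac{Z^2}8\le\frac{Y^2-4K}8 .
$$

The function $f-\log Y$ tends to $-\infty$ at $t=\pm\tau$, so it has an interior maximum. At that point

$$
0\ge\ddot f-(\log Y)''\ge\frac{y^2-Y^2}8 .
$$

The maximum is therefore non-positive, and $y\le Y$ everywhere. Setting $t=0$ gives (2.4). The assumptions of [2] on the dilaton and on $H$ are thus unnecessary.

### 2.3 Arbitrary curvature

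We now drop the assumption on $R_{uu}$. Let $\gamma$ be defined for $0<t<T$ and have no pair of conjugate points. We will prove three statements.

**(a)** For every $t$,

$$
y(t)\le\frac{4\sqrt3\,e^{4/3}}{\min(t,T-t)}<\frac{27}{\min(t,T-t)} .
$$

**(b)** $T\,\inf y\le 20\pi/3<21$.

**(c)** Either $y(t)<4\big(\frac1t+\frac1{T-t}\big)$ for some $t$, or $y(t)=4\big(\frac1t+\frac1{T-t}\big)$ for all $t$.

We use a standard property of the index form [12, Ch. 10]. On a compact timelike geodesic segment without conjugate points,

$$
\int\big(|\dot V|^2-\langle R(V,u)u,V\rangle\big)\,dt\ge0
$$

for every piecewise smooth field $V\perp u$ that vanishes at the ends.

Take $V=h\,e_i$, where $e_1,\dots,e_9$ is a parallel orthonormal frame orthogonal to $u$, and sum over $i$. This gives $\int(9\dot h^2-R_{uu}h^2)\,dt\ge0$. Eliminating $R_{uu}$ with (2.3), we get

$$
\int\Big(9\dot h^2+\big(2\ddot f-\tfrac14e^{2f}\big)h^2\Big)dt\ge0 . \tag{2.5}
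$$

By density, (2.5) holds for all $h\in H^1_0$ of any compact subinterval of $(0,T)$. The curvature no longer appears in it.

For the test functions below, both $\rho\equiv h^2$ and $\dot\rho$ vanish at the ends. Two integrations by parts then remove the derivatives of the dilaton as well:

$$
I[f,h]\equiv\int\Big(9\dot h^2+2f\ddot\rho-\tfrac14e^{2f}\rho\Big)dt\ \ge\ 0 . \tag{2.6}
$$

Here $\ddot\rho$ is understood as a distribution. The integrand is concave in $f$, so we can bound it without knowing $f$. We will also use the invariance of (2.5) under the rescaling $y(t)\to\lambda\,y(t_0+\lambda t)$.

**Proof of (a).** By rescaling, it is enough to show that $y(0)\le4\sqrt3\,e^{4/3}$ when (2.6) holds on $[-1,1]$. Set $s=1-|t|$ and $h=s^2$. Then $\ddot\rho=12s^2-8\delta(t)$ and $9\int\dot h^2=24$, so (2.6) reads

$$
16f(0)\le24+\int_{-1}^1\Big(12s^2\cdot2f-\tfrac14s^4e^{2f}\Big)dt .
$$

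For $\alpha,\beta>0$ and any real $z$, we have $\alpha z-\beta e^z\le\alpha\log(\alpha/\beta)-\alpha$. Applying this with $z=2f$,

$$
16f(0)\le24+2\int_0^112s^2\Big(\log\frac{48}{s^2}-1\Big)ds=\frac{64}3+8\log48 .
$$

Hence $y(0)\le\sqrt{48}\,e^{4/3}$, which is less than $27$.

**Proof of (b).** Suppose that $T\inf y>20\pi/3$. After rescaling, we may assume that $f\ge0$ on the closed interval $[0,\pi/\omega]$, with $\omega=3/20$.

Take $h=\sin\omega t$, so that $\ddot\rho\le2\omega^2$. Since $f\ge0$, the integrand of (2.6) is at most $9\dot h^2-\frac14h^2+G(h)$, where

$$
G(h)=\sup_{z\ge0}\Big[2\omega^2z-\tfrac14h^2(e^z-1)\Big].
$$

Let $h_0^2=8\omega^2=9/50$. Then $G=0$ for $h\ge h_0$, while

$$
G(h)=2\omega^2\Big(2\log\frac{h_0}h-1+\frac{h^2}{h_0^2}\Big)\qquad\text{for }0<h<h_0 .
$$

It follows that $\int_0^{h_0}G\,dh=\frac83\omega^2h_0$. The range $h<h_0$ occurs twice, once near each end of the interval, and there $|dt|\le|dh|/\big(\omega\sqrt{1-h_0^2}\big)$. Therefore

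$$
I\le\frac\pi{2\omega}\Big(9\omega^2-\frac14\Big)+\frac{16}3\frac{\omega h_0}{\sqrt{1-h_0^2}}=-\frac{19\pi}{120}+\frac{12}{5\sqrt{41}}<-0.49+0.38<0 .
$$

This contradicts (2.6).

**Proof of (c).** Rescale the interval to $(-1,1)$. The profile in (c) becomes $y_*=e^{f_*}=8/(1-t^2)$. Differentiation shows that $b=(1-t^2)^{2/3}$ satisfies

$$
9\,\frac{\ddot b}b=\frac{4t^2-12}{(1-t^2)^2}=2\ddot f_*-\tfrac14y_*^2 . \tag{2.7}
$$

The function $b$ belongs to $H^1_0(-1,1)$. With $\rho=b^2$, the boundary terms $b\dot b$, $f_*\dot\rho$ and $\dot f_*\rho$ all vanish at $t=\pm1$. So (2.7) implies $I[f_*,b]=0$. We also need the weight

$$
\mu\equiv\tfrac12y_*^2\rho-2\ddot\rho=\frac{16}9\,\frac{21-5t^2}{(1-t^2)^{2/3}},
$$

which is positive and integrable.

Assume that $f\ge f_*$ everywhere; we must show that $f=f_*$. For $\frac12\le\lambda<1$, the function $f_\lambda(t)=\log\lambda+f(\lambda t)$ is smooth on $[-1,1]$ and obeys (2.6). The convexity of the exponential gives

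$$
0\le I[f_\lambda,b]-I[f_*,b]\le-\int_{-1}^1\mu\,(f_\lambda-f_*)\,dt .
$$

Equivalently,

$$
\int_{-1}^1\mu(t)\,(f-f_*)(\lambda t)\,dt\le\int_{-1}^1\mu(t)\log\frac{1-\lambda^2t^2}{\lambda(1-t^2)}\,dt .
$$

The logarithm lies between $0$ and $\log\frac2{1-t^2}$. By dominated convergence, the right side tends to zero as $\lambda\to1$. The integrand on the left is non-negative, so Fatou's lemma gives $\int\mu\,(f-f_*)\,dt\le0$. Hence $f=f_*$.

In summary, a geodesic without conjugate points can have $e^\phi\ge g_*$ only within a proper time $27/(mg_*)$ of its endpoints. Letting $T\to\infty$ in (a), we also see that $e^\phi\le27/(mt)$ along any future-complete timelike geodesic without conjugate points.

## 3. The size of strongly coupled regions

We now turn the bounds along geodesics into bounds on regions of spacetime. We treat general solutions first, and then specialize to static solutions and vacua.

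### 3.1 Causal diamonds

Let $U$ be a strongly causal open region in which the fields are smooth and satisfy (2.1). Let $q$ lie in the timelike future of $p$. Suppose that the diamond $D=J^+(p)\cap J^-(q)$, computed in $U$, is compact. This is automatic if $U$ is globally hyperbolic. The *height* $T$ of $D$ is the supremum of the proper times of causal curves from $p$ to $q$.

We claim that

$$
\min_D\,e^\phi<\frac{21}{m\,T}, \tag{3.1}
$$

and that $p$ and $q$ are joined by a geodesic of length $T$ along which (1.1) holds.

By the Avez–Seifert theorem, two timelike-separated points with a compact diamond in a strongly causal spacetime are joined by a timelike geodesic of maximal proper time [12, Ch. 14]. A maximizing geodesic has no pair of conjugate points in its interior [12, Ch. 10]. This geodesic lies in $D$, so statements (a) and (b) prove the claim.

Equation (1.2) follows. In particular, in a globally hyperbolic region with $e^\phi\ge g_*$, *no* timelike curve, geodesic or not, lasts longer than $42\pi l_s/(|n_0|g_*)$.

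The same bound excludes an eleven-dimensional regime. A lift to M-theory would measure lengths with the metric $e^{-2\phi/3}g_{MN}$, in which the Planck length is $l_s$. The diamond then lasts less than $42\pi/(|n_0|g_*^{4/3})$ Planck times, which tends to zero at strong coupling.

### 3.2 Static solutions and vacua

Consider a warped product

$$
ds^2=e^{2A}\big(ds_d^2+d\bar s^2\big), \tag{3.2}
$$

where $A$ and $\phi$ depend only on the internal coordinates. The external space can be the time line ($d=1$), Minkowski space, de Sitter space, or the universal cover of anti-de Sitter space with radius $L$. In the first three cases we set $L=\infty$.

Let $\Omega$ be an open subset of the internal space on which the solution is smooth and source-free, with Romans mass $m$ and $e^\phi\ge g_*$. Any sources or singularities are allowed outside $\Omega$, including orientifolds.

For $x\in\Omega$, let $\bar r(x)$ be the distance from $x$ to the edge of $\Omega$ in the metric $d\bar s^2$. Precisely, it is the supremum of the radii for which the closed ball around $x$ in $\Omega$ is compact. In a static solution, $2e^{A}\bar r$ is the time an observer at $x$ waits for a light signal to return from the edge. We claim that

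$$
e^{A(x)}\min\big(2\bar r(x),\,\pi L\big)\le\frac{21}{m\,g_*}\qquad\text{for every }x\in\Omega . \tag{3.3}
$$

To prove this, choose $\tau$ with $2\tau<\min(2\bar r(x),\pi L)$. Take two external points $p,q$ separated by a proper time $2\tau$ along a timelike geodesic. Their external diamond $D_d$ is compact, and the external Lorentzian distance $\tau_d$ is continuous on it.

The causal structure of (3.2) does not depend on $A$. The diamond between $(p,x)$ and $(q,x)$ is therefore

$$
\Big\{(w,x'):\ w\in D_d,\quad \bar d(x,x')\le\min\big(\tau_d(p,w),\tau_d(w,q)\big)\Big\},
$$

where $\bar d$ is the distance in $d\bar s^2$. By the reverse triangle inequality, the minimum is at most $\tau$. The diamond is thus a closed subset of the product of $D_d$ with a compact ball, and so it is compact.

Strong causality holds because an external time function is also a time function for (3.2). The curve at fixed $x$ has proper time $2\tau e^{A(x)}$, so the height is at least this large. Now (3.1) gives (3.3).

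We can also bound proper distances. Set $r_*=21/(2mg_*)$, and suppose that $\pi Le^A>2r_*$ on $\Omega$, which is automatic if $L=\infty$. Then (3.3) says that $e^A\bar r\le r_*$. If in addition $A\le A_{\max}$ on $\Omega$, the proper distance from $x$ to the edge satisfies

$$
\operatorname{dist}(x,\partial\Omega)\le r_*\big(1+A_{\max}-A(x)\big). \tag{3.4}
$$

Indeed, by the Hopf–Rinow argument there is a geodesic of $d\bar s^2$ that starts at $x$ and reaches the edge after length $\bar r(x)$. When a length $s$ of it remains, we have $\bar r\ge s$, and hence $e^A\le\min(e^{A_{\max}},r_*/s)$. Integrating over $0<s<\bar r(x)\le r_*e^{-A(x)}$ gives (3.4).

So in any vacuum, a strongly coupled point either has a local AdS radius $Le^A$ of order $l_s/g_*$ or less, or lies within a light travel time of order $l_s/g_*$ of a source, a singularity, or a point of weaker coupling.

### 3.3 Two examples

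The first example is the Freund–Rubin family $\mathrm{AdS}_4\times M_6$ of [1]. It has constant dilaton, $H=F_2=0$ and $F_4=\sqrt5\,F_0\,\mathrm{vol}_4$. Equation (2.2) gives $3/L^2=\frac32y^2$, so $L=\sqrt2/(me^\phi)$. Compact diamonds have heights arbitrarily close to $\pi L$. The scaling of (1.2) is therefore optimal, and its constant $21$ cannot be lowered below $\sqrt2\,\pi$.

In Poincaré coordinates the same solution has the form (3.2), with three-dimensional Minkowski space as the external factor and $A=z/L$. For $\Omega=\{z<0\}$, the distance to the edge is $L(A_{\max}-A)$. The dependence on the warping in (3.4) is therefore necessary.

The second example is the neighborhood of a strongly coupled O8-plane [3]:

$$
ds^2=(mz)^{-1/2}dx_{1,8}^2+(mz)^{1/2}dz^2,\qquad e^\phi=(mz)^{-5/4}.
$$

The curvature diverges at $z=0$, so the argument of [2] does not apply there, whereas (3.3) does. On the region $e^\phi>g_*$, the maximum of $2e^A\bar r$ is $2^{7/6}/(3mg_*)$, which has the scaling of (3.3).

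Orientifolds must be kept outside the diamond in (3.1), because their negative tension violates (2.3). A type I′ solution on a short interval can be strongly coupled everywhere and still contain arbitrarily tall diamonds, which meet the O8-planes. What is bounded in that case is the width of the interval.

## 4. Optimality of the bounds

Section 2 used only one component of one field equation, so one might expect the remaining equations to give better constants. For (2.4) and for statement (c) they do not.

In appendix A we prove the following. Let $y>0$ and $b>0$ be real-analytic functions on a compact interval. Then there is a solution of massive type IIA supergravity with $H=F_2=F_4=0$, defined near a timelike geodesic, along which $me^\phi=y$. Equality holds in (2.3). The tidal operator $V\mapsto R(V,u)u$ is diagonal in a parallel frame, with eigenvalues

$$
-\frac{\ddot b}b\quad(\text{eight times}),\qquad \tfrac14y^2-2\ddot f+8\,\frac{\ddot b}b\quad(\text{once}). \tag{4.1}
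$$

The same is true on the open interval $(-1,1)$ for the pair $(y_*,b)$ of (2.7).

Suppose now that

$$
9\ddot b=\big(2\ddot f-\tfrac14y^2\big)\,b . \tag{4.2}
$$

Then all nine eigenvalues equal $-\ddot b/b$, and each component of a Jacobi field obeys the same equation as $b$. Since $b$ has no zeros, Sturm's separation theorem shows that there are no conjugate points. A positive solution of (4.2) exists on a compact interval whenever the quadratic form (2.5) is positive definite there. Thus (2.5) is, apart from the borderline case, the *only* restriction on an analytic dilaton profile along a geodesic segment without conjugate points.

Four choices of profile test our constants:

- The profile $y=2\sqrt K$, with $b=1$, has $R_{uu}=K$ on arbitrarily long segments. The coefficient of $\sqrt K$ in (2.4) is optimal.
- The profile $y=\sqrt8\,\omega/\cos\omega t$, with $b=1$, has $R_{uu}=0$ on $|t|\le\tau$ for every $\tau<\pi/(2\omega)$. The coefficient $\sqrt2\,\pi$ in (2.4) is optimal.
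- The pair $(y_*,b)$ solves (4.2), by (2.7). The equality case of (c) occurs, so the constant $4$ is optimal.
- The pair $y=1$, $b=\cos(t/6)$ solves (4.2) on $|t|<3\pi$. The best constant in (b) therefore lies between $6\pi$ and $20\pi/3$, and the best constant in (a) lies between $3\pi$ and $27$.

These solutions are defined only near the geodesic. They do not determine the best constant for diamonds in (3.1), which lies between $\sqrt2\,\pi$ and $20\pi/3$.

## Appendix A. Local solutions with a prescribed dilaton

We pose a Cauchy problem on a timelike hypersurface, as in the Campbell–Magaard theorem with a scalar field [13].

When $H=F_2=F_4=0$ and $F_0$ is constant, the flux equations and Bianchi identities hold trivially. The remaining equations are

$$
E_{MN}\equiv R_{MN}+2\nabla_M\nabla_N\phi+\tfrac14m^2e^{2\phi}g_{MN}=0,\qquad
\mathcal D\equiv\Box\phi-2(\nabla\phi)^2-\tfrac54m^2e^{2\phi}=0 .
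$$

Define $S\equiv E^M{}_M+2\mathcal D=R+4\Box\phi-4(\nabla\phi)^2$. The contracted Bianchi identity gives

$$
e^{2\phi}\,\nabla^M\big(e^{-2\phi}E_{MN}\big)=\tfrac12\nabla_NS . \tag{A.1}
$$

Write $ds^2=dz^2+\hat g_{ab}\,dx^adx^b$ and $\Theta_{ab}=\frac12\partial_z\hat g_{ab}$. The equations $E_{ab}=\mathcal D=0$ determine $\partial_z^2\hat g_{ab}$ and $\partial_z^2\phi$. By the Cauchy–Kovalevskaya theorem, they have a unique analytic solution near $z=0$ for any analytic data.

On this solution $S=E_{zz}$, and (A.1) becomes a linear homogeneous system for $\partial_zE_{zz}$ and $\partial_zE_{za}$. It is therefore enough to impose $E_{zz}=E_{za}=0$ at $z=0$. With $P\equiv\Theta^a{}_a-2\partial_z\phi$, the Gauss–Codazzi equations put these constraints in the form

$$
\begin{aligned}
P^2-\Theta_{ab}\Theta^{ab}&=\hat R+4\hat\Box\phi-4(\hat\nabla\phi)^2-\tfrac12m^2e^{2\phi}\equiv Q,\\
\partial_aP&=\hat\nabla^b\Theta_{ab}-2\Theta_a{}^b\,\partial_b\phi .
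\end{aligned}\tag{A.2}
$$

At $z=0$ we choose

$$
\hat g=-dt^2+b(t)^2\,dx^idx^i\quad(i=1,\dots,8),\qquad me^\phi=y(t),
$$

together with $\Theta_{tt}=\Theta_{ti}=0$, $\Theta^i{}_j=\kappa(t)\,\delta^i_j$ and $P=P(t)$. Then $Q$ is the known function

$$
Q=16\frac{\ddot b}b+56\frac{\dot b^2}{b^2}-4\ddot f-32\frac{\dot b}b\dot f+4\dot f^2-\tfrac12y^2 .
$$

The constraints reduce to $P^2-8\kappa^2=Q$ and $\dot P=-8\kappa\,\dot b/b$. They are solved by

$$
\kappa=\sqrt{\frac{P^2-Q}8},\qquad \dot P=-\sqrt8\,\frac{\dot b}b\,\sqrt{P^2-Q}, \tag{A.3}
$$

provided that $P^2>Q$.

Consider first a compact interval. As long as $P>0$ and $P^2>2\max|Q|$, equation (A.3) gives $|\dot P|\le\sqrt{12}\,|\dot b/b|\,P$. For a large enough initial value, $P$ therefore remains finite and keeps satisfying these conditions on the whole interval. The resulting $P$ and $\kappa$ are analytic.

Consider next the pair $(y_*,b)$ on $(-1,1)$. Here $|Q|\le Q_0(1-t^2)^{-2}=Q_0b^{-3}$ for some constant $Q_0$. Choose $P(0)>\sqrt{2Q_0}$. For $t>0$ we have $\dot b<0$. As long as $P^2b^3>2Q_0$, equation (A.3) gives

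$$
2\,|\dot b/b|\le\dot P/P\le\sqrt{12}\,|\dot b/b| .
$$

The lower bound shows that $P^2b^3$ increases, so the condition is preserved. The upper bound prevents $P$ from diverging before $t=1$. The range $t<0$ is symmetric.

It remains to compute the tidal operator. By uniqueness, the solution inherits the Euclidean symmetry of the $x^i$. The curve $z=x^i=0$ is a geodesic of $\hat g$. Since $\Theta_{tt}=0$, it is also a geodesic of the ten-dimensional metric.

The Killing vectors $\partial_i$ restrict to Jacobi fields along this curve, and the unit vectors $b^{-1}\partial_i$ are parallel. They are therefore eigenvectors of the tidal operator, with eigenvalue $-\ddot b/b$. The operator is symmetric, so its last eigenvector is $\partial_z$, which is also parallel. Its trace is $R_{uu}$, and $E_{uu}=0$ gives $R_{uu}=\frac14y^2-2\ddot f$. This proves (4.1).

## References

[1] L. J. Romans, "Massive N=2a supergravity in ten dimensions," Phys. Lett. B169 (1986) 374.

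[2] O. Aharony, D. Jafferis, A. Tomasiello and A. Zaffaroni, "Massive type IIA string theory cannot be strongly coupled," JHEP 11 (2010) 047, arXiv:1007.2451.

[3] J. Polchinski and E. Witten, "Evidence for heterotic–type I string duality," Nucl. Phys. B460 (1996) 525, hep-th/9510169.

[4] G. Buratti, M. Delgado and A. M. Uranga, "Dynamical tadpoles, stringy cobordism, and the SM from spontaneous compactification," arXiv:2104.02091; G. Buratti, J. Calderón-Infante, M. Delgado and A. M. Uranga, "Dynamical cobordism and swampland distance conjectures," arXiv:2107.09098.

[5] R. Angius, J. Calderón-Infante, M. Delgado, J. Huertas and A. M. Uranga, "At the end of the world: local dynamical cobordism," arXiv:2203.11240.

[6] G. B. De Luca and A. Tomasiello, "Leaps and bounds towards scale separation," arXiv:2104.12773.

[7] J. S. Case, "Singularity theorems and the Lorentzian splitting theorem for the Bakry–Emery–Ricci tensor," arXiv:0712.1321; G. J. Galloway and E. Woolgar, "Cosmological singularities in Bakry–Émery spacetimes," arXiv:1312.3410.

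[8] W. Wylie and D. Yeroshkin, "On the geometry of Riemannian manifolds with density," arXiv:1602.08000.

[9] Y. Lu, E. Minguzzi and S. Ohta, "Comparison theorems on weighted Finsler manifolds and spacetimes with ε-range," arXiv:2007.00219.

[10] M. Limoncu, "The Bakry–Emery Ricci tensor and its applications to some compactness theorems," Math. Z. 271 (2012) 715.

[11] J. B. Keller, "On solutions of Δu = f(u)," Comm. Pure Appl. Math. 10 (1957) 503; R. Osserman, "On the inequality Δu ≥ f(u)," Pacific J. Math. 7 (1957) 1641.

[12] B. O'Neill, *Semi-Riemannian Geometry with Applications to Relativity*, Academic Press, 1983.

[13] E. Anderson, F. Dahia, J. E. Lidsey and C. Romero, "Embeddings in spacetimes sourced by scalar fields," gr-qc/0111094.
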